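\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\Kb}{\overline{K}}

\begin{document}
\title[Semi-abelian varieties in Char $p>0$]{Birational characterization of semi-abelian varieties in Char $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that in characteristic $p>0$ a normal variety of maximal quasi-Albanese dimension has logarithmic Kodaira dimension $0$ if and only if its quasi-Albanese morphism is an isomorphism over the complement of a closed subset of codimension at least $2$. No separability, tameness or ordinarity is assumed.
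\end{abstract}

\maketitle

\section{introduction}
Let $U$ be a normal variety over an algebraically closed field and let $\alpha:U\to G$ be its quasi-Albanese morphism, so that $G$ is an extension of an abelian variety by a torus and $\alpha$ is universal among morphisms to such groups. Over $\mathbb C$, a theorem of Kawamata \cite{Kawamata81} says that if $U$ is smooth of logarithmic Kodaira dimension $\kb(U)=0$, then $\alpha$ is dominant with irreducible general fibers. In particular, if $\alpha$ is generically finite onto its image, then it is birational. It is then even an isomorphism over the complement of a closed subset of codimension at least $2$ (see \cite{MPT22} and \cite{CDY22}, and \cite{BT26} for an effective version).

In characteristic $p>0$, subvarieties of semi-abelian varieties were treated by Abramovich \cite{Abramovich94}. For smooth {\it projective} varieties, Hacon, Patakfalvi and Zhang \cite{HPZ19}, building on \cite{HP16}, proved that $\alpha$ is birational if it is generically finite and $\kappa=0$. Baudin \cite[Theorem E]{Baudin25b} proved a version of Kawamata's theorem for normal proper pairs of Frobenius stable Kodaira dimension $0$, which concerns the morphism to the Albanese variety of the proper model. As far as we know, the logarithmic statement has remained open, already for covers of a torus. Here we prove it in every dimension and every positive characteristic.

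\begin{thm}\label{t-main}
Let $U$ be a normal variety over an algebraically closed field of characteristic $p>0$, admitting a morphism to a semi-abelian variety which is generically finite onto its image. Then $\kb(U)\geq 0$. Equality holds if and only if the quasi-Albanese morphism $\alpha:U\to G$ is an isomorphism over the complement of a closed subset of $G$ of codimension at least $2$.
\end{thm}

\begin{rmk}
We define $\kb(U)$ using valuations, so resolution of singularities is not needed. If $U=X\setminus D$ with $X$ smooth and projective and $D$ a simple normal crossings divisor, then $\kb(U)=\kappa(X,K_X+D)$. If the variety in Theorem \ref{t-main} is affine and $\kb(U)=0$, then $\alpha^{-1}$ extends to all of $G$, and so $U$ is a torus.
\end{rmk}

We deduce this from a result which allows fibers of positive dimension. Let $M(U)$ be the space of Frobenius stable logarithmic canonical forms on the generic fiber of $\alpha$ (see Subsection \ref{ss-g}). It is always non-zero when $\alpha$ is generically finite onto its image.

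\begin{thm}\label{t-fib}
Let $U$ be a normal variety over an algebraically closed field $k$ of characteristic $p>0$ such that $M(U)\ne 0$. Then $\kb(U)\geq 0$. If $\kb(U)=0$, then $\alpha$ is dominant and separable, and $k(G)$ is algebraically closed in $k(U)$.
\end{thm}

We give two further consequences, over the same fields. The first uses the logarithmic version $\kb_S$ of the Frobenius stable Kodaira dimension of \cite{HP16}.

\begin{cor}\label{c-stable}
If $U$ is normal and $\kb_S(U)=0$, then $\alpha$ is dominant and separable, and $k(G)$ is algebraically closed in $k(U)$. In particular $\dim G\leq \dim U$, with equality if and only if $\alpha$ is birational.
\end{cor}

\begin{cor}\label{c-iitaka}
Let $D$ be a simple normal crossings divisor on a smooth projective variety $X$. Suppose that $X\setminus D$ has a dominant generically finite morphism, possibly inseparable, to a closed subvariety $Z$ of a semi-abelian variety. Then the reduced geometric generic fiber of the Iitaka fibration of $K_X+D$ is birational to a semi-abelian variety, and
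$$\kappa(X,K_X+D)\geq \dim Z-\dim {\rm Stab}(Z).$$
\end{cor}

\begin{rmk}
We do not know if the hypothesis $M(U)\neq 0$ can be dropped when $\kb(U)=0$. A case of this question is raised for projective varieties in \cite{HPZ19}. Our proof also gives no bound on the plurigenera that are needed.
\end{rmk}

Kawamata's proof analyzes the ramification divisor of $\alpha$, which is not available for inseparable maps, while the proof in \cite{HPZ19} uses the Fourier-Mukai transform, which requires $G$ to be proper. We show that, after pulling back by an isogeny of $G$, the space $M(U)$ is spanned by forms that are integral over the logarithmic canonical ring. To handle the torus, we twist the Cartier operator by monomials, as in the proof of Christol's theorem on algebraic power series \cite{Christol79}. A theorem of Levitzki shows that it is enough to understand periodic sequences of twists. Each such sequence gives a Cartier module on the abelian quotient of $G$, and by the methods of \cite{Hacon11} and \cite{HP16} this becomes globally generated after an isogeny. When $\kb(U)=0$ all the resulting forms are proportional, and the universal property of $\alpha$ then forces $M(U)$ to have dimension $1$.

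\section{preliminaries}
From now on $k$ is an algebraically closed field of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism.

\subsection{Logarithmic forms and the Cartier operator}\label{ss-l}
Let $K$ be the function field of a variety of dimension $d$, and let $\omega_K=\bigwedge^d\Omega_{K/k}$. Divisorial valuations of $K$ are normalized to have value group $\Z$. For such a valuation $v$ and for $\eta\in\omega_K^{\otimes m}$ we set
$$a_v(\eta)={\rm ord}_v(\eta)+m.$$
We call $\eta$ {\bf logarithmic} if $a_v(\eta)\geq 0$ for every $v$. If $U$ is a normal variety with function field $K$, we let $R_m(U)$ be the space of logarithmic $\eta\in\omega_K^{\otimes m}$ such that $a_v(\eta)\geq m$ for every prime divisor $v$ of $U$. These spaces are finite dimensional, and they are equal to $H^0(X,m(K_X+D))$ if $U$ has a simple normal crossings compactification $(X,D)$. The {\bf logarithmic Kodaira dimension} $\kb(U)$ is the Iitaka dimension of the graded ring $R(U)=\bigoplus R_m(U)$ (cf. \cite{Luo87}). Thus $\kb(U)\geq 0$ if $R_m(U)\neq 0$ for some $m>0$, and $\kb(U)\leq 0$ if $\dim R_m(U)\leq 1$ for all $m$.

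The Cartier operator $C:\omega_K\to\omega_K$ is surjective and $p^{-1}$-linear, that is, it is additive and $C(h^p\eta)=hC(\eta)$. Given $v$, choose a $p$-basis $t_1,\dots,t_d$ of $\OO_v$ in which $t_1$ is a uniformizer and the other $t_i$ are units. The form $\eta_0=\bigwedge dt_i/t_i$ satisfies $a_v(\eta_0)=0$, and $C(\sum_I h_I^pt^I\eta_0)=h_0\eta_0$, where $I$ runs over $\{0,\dots,p-1\}^d$. It follows that
\begin{equation}\label{e-c}
a_v(C^e(\eta))\geq a_v(\eta)/p^e,\qquad\text{and}\qquad C(\OO_v\eta)=\OO_v\eta\ \text{ if }a_v(\eta)=0.
\end{equation}
In particular $C$ acts on the sheaf $\omega_U$ of forms that are regular on the smooth locus of $U$.

The rule $C(\eta\beta^p)=C(\eta)\beta$, for $\eta\in\omega_K$ and $\beta\in\omega_K^{\otimes j}$, defines a map $C:R_{1+pj}(U)\to R_{1+j}(U)$. We write $\kb_S(U)=0$ if $\kb(U)=0$ and this map is non-zero for some $j\geq 0$.

If $E$ is a function field over $k$ and $\phi:E\to E$ is a non-zero $p^{-1}$-linear map, then a dimension count shows that every $p^{-1}$-linear map $E\to E$ has the form $h\mapsto\phi(bh)$ for a unique $b\in E$.

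\begin{lem}\label{l-nil}
Let $c_1,\dots,c_l$ be $p^{-1}$-linear self-maps of $E^b$. If every non-empty composition of these maps is nilpotent, then every composition of length at least $b$ is zero.
\end{lem}
\begin{proof}
Write $c_i(x)=\phi(B_ix)$, where $B_i$ is a matrix and $\phi$ acts on each coordinate. Then
$$c_{i_e}\cdots c_{i_1}(x)=\phi^e(Bx),\qquad B=B_{i_e}^{(p^{e-1})}\cdots B_{i_2}^{(p)}B_{i_1},$$
where the powers are taken entry by entry. This map is zero if and only if $B=0$. Consider the division ring of skew Laurent series $E^{1/p^\infty}((t))$, with $\lambda t=t\lambda^p$. Over it we have $(tB_{i_e})\cdots(tB_{i_1})=t^eB$. So the matrices $tB_i$ generate a semigroup of nilpotent matrices. By Levitzki's theorem \cite[Part II, Theorem 35]{Kaplansky72}, a semigroup of nilpotent matrices over a division ring can be put simultaneously in strictly triangular form. The lemma follows.
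\end{proof}

\subsection{Semi-abelian varieties}\label{ss-g}
Let $G$ be a semi-abelian variety, with torus $T=\mathbb G_m^r$ and abelian quotient $\pi:G\to A$. The weight decomposition for $T$ is
$$\pi_*\OO_G=\bigoplus_{u\in\Z^r}P_u,$$
where $u\mapsto P_u$ is a homomorphism $\Z^r\to{\rm Pic}^0(A)$. Since ${\rm Pic}^0(A)$ is divisible, we may fix an extension of this homomorphism to $\Q^r$. By {\bf toric coordinates} at a point $z\in A$ we mean generators $x_1,\dots,x_r$, near $z$, of the sheaves $P_u$ corresponding to the standard basis of $\Z^r$. They identify $G$ with $A\times\mathbb G_m^r$ over a neighborhood of $z$, and $x^u$ generates $P_u$. We write $n_G$ and $n_A$ for multiplication by $n$.

For a closed subvariety $Z\subset G$, let $S(Z)$ be the space of logarithmic $\sigma\in\omega_{k(Z)}$ such that $a_w(\sigma)\geq 1$ for every divisorial valuation $w$ having a center on $Z$. The next lemma, and the use of successive Gauss maps to prove it, are due to Abramovich \cite{Abramovich94}. We include the argument in the form that we need.

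\begin{lem}\label{l-coset}
If $\dim S(Z)\leq 1$, then $Z$ is a translate of a semi-abelian subvariety.
\end{lem}
\begin{proof}
Let $d=\dim Z$. Every valuation $w$ of $k(Z)$ has a center $z$ on $A$. An invariant $1$-form on $G$ is an $\OO_{A,z}$-linear combination of the forms $dx_i/x_i$ and of regular forms from $A$. Hence the invariant $d$-forms restrict to elements of $S(Z)$. These restrictions are the Pl\"ucker coordinates of the Gauss map of $Z$, which is therefore constant, with value $\mathfrak h\subset{\rm Lie}(G)$.

The space $\mathfrak h$ consists exactly of the invariant vector fields preserving the ideal of $Z$, so it is closed under $p$-th powers. It is thus the Lie algebra of a subgroup scheme $H_1$ of height at most $1$ and order $p^d$ which stabilizes $Z$. The subvariety $Z_1=Z/H_1$ of $G/H_1$ has function field $k(Z)^p$. As $Z\to Z_1$ is finite, the Frobenius isomorphism $k(Z)\to k(Z)^p$ shows that $\dim S(Z_1)=\dim S(Z)$.

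Repeating the argument, we find that the stabilizer $\Sigma$ of $Z$ contains a subgroup scheme of height at most $j$ and order $p^{jd}$ for every $j$. The $j$-th Frobenius kernel of $\Sigma$ has order $O(p^{j\dim\Sigma})$. So $\dim\Sigma\geq d$, and $Z$ is a translate of $\Sigma^0_{\rm red}$.
\end{proof}

Every normal variety $U$ has a {\bf quasi-Albanese morphism} $\alpha:U\to G$, through which any morphism from $U$ to a semi-abelian variety factors uniquely \cite{Serre58}. Let $Z$ be the closure of $\alpha(U)$, and let $L=k(Z)\subset K=k(U)$. By uniqueness, if $Z$ is a translate of a semi-abelian subvariety, then $Z=G$.

Let $\Omega$ be the set of $\eta\in\omega_K$ such that $a_v(\eta)\geq 0$ for every divisorial valuation $v$ which is trivial on $L$, and $a_v(\eta)\geq 1$ if in addition $v$ is a prime divisor of $U$. It is finite dimensional over $L$, since it consists of sections of a coherent sheaf on a normal compactification of the generic fiber. By \eqref{e-c} we have $C(\Omega)\subset\Omega$, and we define
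$$M(U)=\bigcap_{e\geq 0}C^e(\Omega).$$
Each $C^e(\Omega)$ is a vector space over the algebraic closure of $L$ in $K$. Hence so is $M(U)$, the chain stabilizes, and $C(M(U))=M(U)$. If $K/L$ is finite, then $M(U)=\Omega=\omega_K$.

\subsection{Cartier modules and the Fourier-Mukai transform}
Let $A$ be an abelian variety of dimension $g$ with dual $\widehat A$ and Poincar\'e bundle $\mathcal P$. We use the following facts from \cite{Mukai81}. The functor
$$\Psi(\F)=\mathbf R\mathcal Hom\big(\mathbf R{p_{\widehat A}}_*(p_A^*\F\otimes\mathcal P),\OO_{\widehat A}\big)$$
is an anti-equivalence of bounded derived categories, and $\Psi(Q^{-1})=k(Q)$ for $Q\in\widehat A$. If $\F$ is a sheaf, then $\Psi(\F)$ lies in degrees $\leq 0$, and we set $\Lambda(\F)=\mathcal H^0\Psi(\F)$. There is a natural isomorphism $\Lambda(F_*\F)\cong V^*\Lambda(\F)$, where the Verschiebung $V:\widehat A\to\widehat A$ is a finite flat morphism of schemes given on closed points by $Q\mapsto Q^p$ (see also \cite{Baudin25a}).

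If $H$ is an ample line bundle on $\widehat A$, then $\mathcal E_H=R^g{p_A}_*(p_{\widehat A}^*H^{-1}\otimes\mathcal P)$ is a vector bundle. There is an isogeny $\varphi:\widehat A\to A$ such that $\varphi^*\mathcal E_H$ is a direct sum of copies of an ample line bundle. As $H'$ runs over the translates of $H$, the bundle $\mathcal E_{H'}$ runs over the twists of $\mathcal E_H$ by ${\rm Pic}^0(A)$. Serre duality gives
\begin{equation}\label{e-dual}
\mathbb H^0(\widehat A,\Psi(\F)\otimes H)\cong H^0(A,\F\otimes\mathcal E_H)^\vee.
\end{equation}

We say that a coherent sheaf $\G$ on $A$ is ${\rm IT}_0$ if $H^i(\G\otimes Q)=0$ for all $i>0$ and all $Q\in\widehat A$. By \cite[2.1]{Hacon11}, if $\G$ is ${\rm IT}_0$ and $\G\to k(z)$ is surjective, then $H^0(\G\otimes Q)\to k(z)$ is surjective for general $Q$.

The following result is an analog of a theorem of Lombardi, Popa and Schnell in characteristic $0$ \cite{LPS20}. Its first step uses the argument of \cite{Hacon11}. The sheaf $\Lambda$ of the second step comes from \cite{HP16}, and the last step is as in \cite{HPZ19}.

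\begin{prop}\label{p-gg}
Let $\F$ be a coherent sheaf on $A$ with a surjection $F^s_*\F\to\F$ for some $s>0$. Then $n_A^*\F$ is globally generated for all sufficiently divisible $n>0$.
\end{prop}
\begin{proof}
Let $z\in A$ be a closed point and $\psi:\F\to k(z)$ a surjection.

{\it Step 1. The map $\Lambda(k(z))\to\Lambda(\F)$ is non-zero.}
Choose $H$ so ample that the sheaves $\mathcal H^i\Psi(\F)\otimes H'$ have no higher cohomology, for all $i$ and all translates $H'$ of $H$. Then $\mathbb H^0(\Psi(\F)\otimes H')=H^0(\Lambda(\F)\otimes H')$. By \eqref{e-dual}, it is enough to find $Q\in\widehat A$ such that
$$H^0(\F\otimes\mathcal E_H\otimes Q)\to k(z)\otimes\mathcal E_H\otimes Q$$
is non-zero. Since $F^{sj}_*\F\to\F$ is surjective, the result of \cite{Hacon11} quoted above reduces us to showing that $F^{sj}_*\F\otimes\mathcal E_H$ is ${\rm IT}_0$ for $j\gg 0$. By the projection formula it suffices to show this for $\G=\F\otimes F^{sj*}\mathcal E_H$.

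For $j\gg 0$ the sheaf $\varphi^*\G$ is ${\rm IT}_0$ by relative Serre vanishing, and hence so is $\G\otimes\varphi_*\OO_{\widehat A}$. The bundle $\varphi_*\OO_{\widehat A}$ is an iterated extension of elements of ${\rm Pic}^0(A)$. Let $Q_1\in{\rm Pic}^0(A)$ be the last quotient in this filtration. Suppose that $i>0$ and that $H^{i+1}(\G\otimes Q)=0$ for all $Q$. Then
$$0=H^i(\G\otimes\varphi_*\OO_{\widehat A}\otimes Q)\to H^i(\G\otimes Q_1\otimes Q)$$
is surjective for all $Q$. By descending induction on $i$, the sheaf $\G$ is ${\rm IT}_0$.

{\it Step 2. Torsion points.}
The kernels of the maps
$$\Lambda(\F)\to\Lambda(F^{sj}_*\F)=V^{sj*}\Lambda(\F)$$
increase with $j$, so they stabilize. Let $\Lambda$ be the quotient of $\Lambda(\F)$ by the stable kernel. As $V$ is flat, we get an injection $\Lambda\to V^{s*}\Lambda$. By Step 1 applied to $F^{sj}_*\F$, the map $\Lambda(k(z))\to\Lambda$ is non-zero.

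Let $\Lambda'\subset\Lambda$ be the largest coherent subsheaf whose support contains no torsion point. We show that $\Lambda'=0$. The closure of each associated point of $\Lambda/\Lambda'$ contains a torsion point. The same is true for $V^{s*}(\Lambda/\Lambda')$, since $V$ is finite and flat and the preimages of torsion points are torsion. Therefore $\Lambda'\to V^{s*}(\Lambda/\Lambda')$ is zero and $\Lambda'\subset V^{s*}\Lambda'$. So multiplication by $p^s$ maps the support of $\Lambda'$ to itself. If this support is non-empty, it contains a closed subvariety $Y$ with $p^{sj}Y=Y$ for some $j>0$.

By \cite[5.1]{Fakhruddin03}, if $f$ is a dominant endomorphism of a projective variety over an algebraically closed field and $f^*B\otimes B^{-1}$ is ample for some line bundle $B$, then the periodic points of $f$ are dense. This applies to multiplication by $p^{sj}$ on $Y$, with $B$ the restriction of a symmetric ample line bundle. Periodic points are torsion, and we have a contradiction.

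{\it Step 3. Conclusion.}
By Step 2, the map $\Lambda(k(z))\to\Lambda$ is non-zero on the stalks at some torsion point $Q$. By Krull's intersection theorem, the composition
$$\Psi(k(z))\to\Psi(\F)\to\Lambda\to\Lambda/\mathfrak m_Q^l\Lambda$$
is non-zero for $l\gg 0$. Applying $\Psi^{-1}$, we get an iterated extension $\mathcal H$ of copies of $Q^{-1}$ and a map $\mathcal H\to\F$ whose composition with $\psi$ is non-zero. As $z$ and $\psi$ were arbitrary, $\F$ is a quotient of a finite direct sum of such bundles. Finally $n_A^*\mathcal H$ is trivial for $n$ sufficiently divisible. This follows by induction on the rank, since $Q$ is torsion and multiplication by $p$ induces the zero map on $H^1(A,\OO_A)$.
\end{proof}

\section{main results}

\begin{proof}[Proof of Theorem \ref{t-fib}]
We use the notation of Subsection \ref{ss-g} and write $M=M(U)$ and $R_m=R_m(U)$. Let $\zeta$ be the generic point of $Z$, let $\xi\in G(K)$ be the point given by $\alpha$, and let $\Kb$ be an algebraic closure of $K$.

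A finite dimensional representation $W$ of the group scheme $G[n]=\ker n_G$ determines, by descent, a vector bundle $\W$ on $G$ with $n_G^*\W=W\otimes\OO_G$. A point $\xi_n\in G(\Kb)$ with $n\xi_n=\xi$ gives an isomorphism $W\otimes\Kb\cong\xi^*\W\otimes_K\Kb$. The main point is the following.

\begin{claim}\label{c-gen}
There are $n>0$, a representation $W$ of $G[n]$ and a homomorphism $\W\to\alpha_*\omega_U$ such that
\begin{enumerate}
\item the image of the stalk $\W_\zeta$ in $\omega_K$ is $M$, and
\item for any $\xi_n$ as above, every $\theta$ in the image of $W\to\omega_K\otimes_K\Kb$ satisfies an equation
$$\theta^m+r_1\theta^{m-1}+\dots+r_m=0\qquad\text{with }r_j\in R_j.$$
\end{enumerate}
\end{claim}

We first deduce the theorem from the claim. Since $M\neq 0$, some $\theta$ in (2) is non-zero. Hence $R_j\neq 0$ for some $j>0$, and $\kb(U)\geq 0$.

Assume that $\kb(U)=0$. Choose $\rho\in\omega_K\otimes\Kb$ such that $\rho^j$ spans $R_j$. If $r\in R_i$, then $r^j\in k\rho^{ij}$, and so $R_i\subset k\rho^i$. By (2), each $\theta/\rho$ is algebraic over $k$. Thus the image of $W$ is the line $k\rho$, and this defines a $k$-point $\lambda$ of the space $\PP(W)$ of one dimensional quotients of $W$.

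The group $G$ acts on $\PP(\W)=(G\times\PP(W))/G[n]$ by translations of the first factor. Let $G'\subset\PP(\W)$ be the orbit of the class of $(0,\lambda)$. It is the quotient of $G$ by a subgroup scheme of $G[n]$. So it is a semi-abelian variety, and the bundle projection $G'\to G$ is an isogeny.

The surjection $\xi^*\W\to\omega_K$ defines a point $\xi'\in\PP(\W)(K)$ over $\xi$. Over $\Kb$ it is the class of $(\xi_n,\lambda)$, and therefore $\xi'\in G'(K)$. Since $U$ is normal and $G'\to G$ is finite, $\xi'$ extends to a morphism $U\to G'$. This morphism factors through $\alpha$, so $\xi'$ is defined over $L$. By (1), the ratio of two non-zero elements of $M$ is the value at $\xi'$ of a rational function on $\PP(\W)$ which is regular there. Hence $M=L\eta$ for some $\eta$. As $M$ is a vector space over the algebraic closure of $L$ in $K$, the field $L$ is algebraically closed in $K$.

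Define $\phi:K\to K$ by $\phi(h)=C(h\eta)/\eta$. Since $C(M)=M$, it restricts to a non-zero $p^{-1}$-linear self-map of $L$. If $l_1,l_2,\dots$ is a basis of $L$ over $L^p$, then there are $l_j'\in L$ with $\phi(l_il_j')=\delta_{ij}$. For $h_i\in K$ we get $\phi(l_j'\sum_i h_i^pl_i)=h_j$. Thus the $l_i$ are linearly independent over $K^p$, which means that $K/L$ is separable.

It remains to show that $Z=G$. By Lemma \ref{l-coset}, it is enough to show that $\dim S(Z)\leq 1$. For $0\neq\sigma\in\omega_L$ there is a unique $b_\sigma\in L^*$ such that
$$\phi(h)=C(b_\sigma h\sigma)/\sigma\qquad\text{for all }h\in L,$$
and we have $b_{t\sigma}=t^{p-1}b_\sigma$ for $t\in L^*$. We check that
\begin{equation}\label{e-transfer}
b_\sigma\eta^{p-1}\in R_{p-1}\qquad\text{for }0\neq\sigma\in S(Z).
\end{equation}
Let $v$ be a divisorial valuation of $K$. If $v$ is trivial on $L$, the required inequality holds because $\eta\in\Omega$. Otherwise, by Abhyankar's inequality, $v|_L=ew$ for a divisorial valuation $w$ of $L$ and an integer $e\geq 1$. Write $\sigma=t\sigma_0$ with $a_w(\sigma_0)=0$, so that $w(t)=a_w(\sigma)$. By \eqref{e-c} there is $h\in\OO_w$ with $C(h\sigma_0)=\sigma_0$. Then $C(hb_{\sigma_0}^{-1}\eta)=\eta$, and \eqref{e-c} gives $p\,a_v(\eta)\geq a_v(\eta)-v(b_{\sigma_0})$. It follows that
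$$a_v(b_\sigma\eta^{p-1})\geq (p-1)\,e\,a_w(\sigma)\geq 0.$$
If $v$ is a prime divisor of $U$, then $w$ has a center on $Z$, and the middle term is at least $p-1$. This proves \eqref{e-transfer}. If now $\sigma$ and $t\sigma$ are non-zero elements of $S(Z)$, then $t^{p-1}\in k$ because $\dim R_{p-1}\leq 1$. So $t\in k$, as required.
\end{proof}

\begin{proof}[Proof of Claim \ref{c-gen}]
Let $f=\pi\circ\alpha:U\to A$, let $z_0=\pi(\zeta)$, and let $E\subset L$ be the residue field of $z_0$. The stalks of $f_*\omega_U$ will be regarded as subsets of $\omega_K$.

{\it Step 1. Twisted Cartier operators.}
A {\it word} is a pair $w=(e,u)$, where $e\geq 0$ is its length and $u\in\Z^r$ satisfies $0\leq u_i<p^e$. For a coherent subsheaf $\cS\subset f_*\omega_U$, let $C_w\cS$ be the image of
$$F^e_*(P_u\otimes\cS)\longrightarrow F^e_*f_*\omega_U\xrightarrow{\ C^e\ }f_*\omega_U.$$
In toric coordinates at $z$, its stalk is $C^e(x^u\cS_z)$. We have
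$$C_{(e',u')}C_{(e,u)}=C_{(e+e',\,u+p^eu')}.$$
So the operators of length $e$ are exactly the compositions of $e$ operators of length $1$.

The poles on $U$ of an element of $M$ do not dominate $Z$. We may therefore rescale a basis of $M$ by elements of $L$ so that it lies in $(f_*\omega_U)_{z_0}$. Hence there is a coherent subsheaf $\N_0\subset f_*\omega_U$ whose stalk at $z_0$ is contained in $M$ and spans $M$ over $L$. Set
$$\N=\sum_wC_w\N_0.$$
Then $C_w\N\subset\N$ for every $w$, and $\N_{z_0}\subset M$.

The sheaf $\N$ is coherent. To see this, embed $U$ as an open subset of a normal variety $X$ which is proper over $A$, and work over an open subset of $A$ with toric coordinates. Choose an effective Weil divisor $B$ on $X$ such that the sections of $\N_0$ have poles bounded by $B$, and the monomials $x^u$ with $0\leq u_i<p$ have poles bounded by $(p-1)B$. By \eqref{e-c}, $a_v(\eta)\geq 1-pb$ implies $a_v(C(\eta))\geq 1-b$ for every integer $b$. So the operators of length $1$ preserve the forms with poles bounded by $B$. Thus $\N$ is contained in the direct image of $\omega_X(B)$, which is coherent.

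{\it Step 2. Reduction to periodic words.}
Let $w$ be a word of length $s>0$. Locally on $A$, it defines a map $F^s_*\N\to\N$. The images of the iterates of such a map on a coherent sheaf stabilize \cite[2.14]{BB11}. So $\cS_w=C_w^j\N$ is independent of $j\gg 0$, and $C_w\cS_w=\cS_w$.

Let $N=\N_{z_0}$, which is a finite dimensional vector space over $E$. Let $N'\subset N$ be the sum of the stalks at $z_0$ of the sheaves $C_{w'}\cS_w$, where $w$ has positive length and $w'$ is arbitrary. Fix toric coordinates at $z_0$. The maps $\eta\mapsto C(x^u\eta)$, for $0\leq u_i<p$, preserve $N$ and $N'$. By the definition of $\cS_w$, each non-empty composition of these maps is nilpotent on $N/N'$. By Lemma \ref{l-nil}, there is an $e$ such that $C^e(x^uN)\subset N'$ for all words $(e,u)$.

Since $L=E(x_1,\dots,x_r)$, the field $L$ is spanned over $L^{p^e}$ by the sets $Ex^u$ with $0\leq u_i<p^e$. Therefore
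$$M=C^e(M)=C^e(L\cdot N)=\sum_uL\cdot C^e(x^uN)\subset L\cdot N'.$$
So $M$ is spanned over $L$ by the stalks of finitely many sheaves of the form $\T=C_{w'}\cS_w$.

We will construct, for each such $\T$ and every sufficiently divisible $n$, a representation $W$ and a surjection $\W\to\pi^*\T$ such that $\W\to\pi^*\T\to\alpha_*\omega_U$ satisfies (2). The direct sum of these representations then proves the claim. Indeed (1) is clear, and (2) will follow from the inequalities \eqref{e-theta} below, which are preserved under sums.

{\it Step 3. The representation.}
Let $w=(s,u)$, $w'=(e,u')$, $\cS=\cS_w$ and $\T=C_{w'}\cS$. Define elements of $\Q^r$ by
$$\chi_0=\frac u{p^s-1},\qquad \chi=\frac{u'+\chi_0}{p^e}.$$
We twist the surjections $F^s_*(P_u\otimes\cS)\to\cS$ and $F^e_*(P_{u'}\otimes\cS)\to\T$ by $P_{-\chi_0}$ and $P_{-\chi}$ respectively. Since $u-p^s\chi_0=u'-p^e\chi=-\chi_0$, we obtain surjections
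$$F^s_*(\cS\otimes P_{-\chi_0})\to\cS\otimes P_{-\chi_0},\qquad F^e_*(\cS\otimes P_{-\chi_0})\to\T\otimes P_{-\chi}.$$
By the first one, Proposition \ref{p-gg} applies to $F^e_*(\cS\otimes P_{-\chi_0})$. By the second one, $n_A^*\T\otimes P_{-n\chi}$ is then globally generated for $n$ sufficiently divisible. We may assume that $n\chi\in\Z^r$, and we set
$$W=H^0(A,n_A^*\T\otimes P_{-n\chi})\subset H^0(G,\pi^*n_A^*\T)=H^0(G,n_G^*\pi^*\T).$$
The commutative group scheme $\ker(n_A\circ\pi)$ acts on the right hand side, and it contains $T$ and $G[n]$. As $W$ is a weight space for $T$, it is stable under $G[n]$. The evaluation map $W\otimes\OO_G\to n_G^*\pi^*\T$ is equivariant and surjective, so it descends to a surjection $\W\to\pi^*\T$.

{\it Step 4. Poles.}
Let $v$ be a divisorial valuation of $K$. As $A$ is proper, $v$ has a center $z\in A$. Choose toric coordinates $x_i$ at $z$, and let $\ell:\Q^r\to\Q$ be the linear function with $\ell(u)=v(x^u)$ for $u\in\Z^r$. We may assume that $\cS\neq 0$. Since $\cS_z$ is finitely generated over $\OO_{A,z}$, the function $a_v$ has a finite minimum $\mu$ on it. From $\cS_z=C^s(x^u\cS_z)$ and \eqref{e-c} we get $p^s\mu\geq\ell(u)+\mu$, that is, $\mu\geq\ell(\chi_0)$. Using \eqref{e-c} once more, we find that
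\begin{equation}\label{e-bound}
a_v(\eta)\geq\ell(\chi)\qquad\text{for all }\eta\in\T_z.
\end{equation}

Let $\bar v$ be any extension of $v$ to $\Kb$, and put $a_{\bar v}(h\eta)=\bar v(h)+a_v(\eta)$ for $h\in\Kb$ and $\eta\in\omega_K$. Let $z'\in A$ be the specialization of $\pi(\xi_n)$ with respect to $\bar v$, so that $n_A(z')=z$. Choose toric coordinates $y_i$ at $z'$. The functions $x_i\circ n_G$ and $y_i^n$ are invertible and have the same weight, so they differ by a unit of $\OO_{A,z'}$. Hence $n\,\bar v(y_i(\xi_n))=v(x_i)$.

Near $z'$, an element of $W$ has the form $y^{-n\chi}\sum_jh_j\,n_A^*\eta_j$ with $h_j\in\OO_{A,z'}$ and $\eta_j\in\T_z$. Its image in $\omega_K\otimes\Kb$ is
$$\theta=y(\xi_n)^{-n\chi}\sum_jh_j(\pi(\xi_n))\,\eta_j.$$
The first factor has value $-\ell(\chi)$. If $v$ is a prime divisor of $U$, then $\ell=0$ and the $\eta_j$ are regular at $v$. Together with \eqref{e-bound}, this gives
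\begin{equation}\label{e-theta}
a_{\bar v}(\theta)\geq 0,\qquad\text{and}\qquad a_{\bar v}(\theta)\geq 1\ \text{ if $v$ is a prime divisor of $U$}.
\end{equation}
Since $\bar v$ was arbitrary, the same inequalities hold for all conjugates of $\theta$ over $K$. Consider the minimal polynomial of $\theta$ over $K$, defined using any basis of $\omega_K$. Its $j$-th coefficient $r_j\in\omega_K^{\otimes j}$ is, up to sign, the $j$-th elementary symmetric function of these conjugates, counted with multiplicity. By \eqref{e-theta} we have $r_j\in R_j$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By the universal property, $\alpha$ is generically finite onto its image, and so $M(U)=\omega_K$. By Theorem \ref{t-fib} we have $\kb(U)\geq 0$, and $\alpha$ is birational if $\kb(U)=0$.

Let $\tau$ be a non-zero invariant top form on $G$. It generates the logarithmic canonical bundle of the compactification of $G$ as a $(\PP^1)^r$-bundle over $A$, so $R_m(G)=k\tau^m$. If $\alpha$ is an isomorphism over the complement of a closed subset of codimension at least $2$, then $R_m(U)\subset R_m(G)$ and $\kb(U)=0$.

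Conversely, let $\kb(U)=0$. Since $\alpha$ is birational and separated, it is enough to show that its image contains the generic point of every prime divisor $\Delta\subset G$. Suppose that this fails for $\Delta$. We construct a non-constant function $g\in K$, regular on $G\setminus\Delta$, and an integer $e>0$, such that
\begin{equation}\label{e-split}
\text{for every $z\in A$ there is $c\in\OO_{A,z}$ with }C^e(cg^{-1}\tau)=\tau.
\end{equation}
In toric coordinates $\tau=\beta\wedge\bigwedge dx_i/x_i$, where $\beta$ generates $\omega_A$ at $z$. For $b\in k(A)$, the form $C^e(bx^u\tau)$ is zero if $u\notin p^e\Z^r$, and it is $C^e(b\beta)\wedge\bigwedge dx_i/x_i$ if $u=0$.

Assume first that $\Delta$ dominates $A$. On the generic fiber of $\pi$ it is defined by a non-constant Laurent polynomial, which we normalize to have constant term $1$. Let $g$ be the inverse of this polynomial. The ring $\OO_{A,z}[x_1^{\pm1},\dots,x_r^{\pm1}]$ is factorial, so we can write $g=h_0/h$, where $h$ is an equation of $\Delta$ in this ring and $h_0\in\OO_{A,z}$. Thus $g$ is regular on $G\setminus\Delta$. Choose $e$ so that no non-zero exponent of $g^{-1}$ lies in $p^e\Z^r$. Then \eqref{e-split} holds for any $c$ with $C^e(c\beta)=\beta$.

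Otherwise $\Delta=\pi^{-1}(\Delta_A)$ for a prime divisor $\Delta_A\subset A$. By the theorem of the square there is a non-constant $g\in H^0(A,\OO_A(2\Delta_A))$. Choose $p^e$ larger than all the multiplicities of $2\Delta_A$. A local equation $h$ of $2\Delta_A$ at $z$ does not lie in $\mathfrak m_z^{[p^e]}$. As $A$ is smooth, there is $c'\in\OO_{A,z}$ with $C^e(c'h\beta)=\beta$. Then \eqref{e-split} holds for $c=c'hg$.

By \eqref{e-split} and \eqref{e-c}, every divisorial valuation $v$ satisfies $p^ea_v(\tau)\geq a_v(\tau)-v(g)$. So $g\tau^m$ is logarithmic for $m\geq p^e-1$. A prime divisor of $U$ along which $g$ has a pole maps into $\Delta$ without dominating it. It is therefore exceptional over the smooth variety $G$, and $\tau$ vanishes along it. Hence both $g\tau^m$ and $\tau^m$ lie in $R_m(U)$ for $m\gg 0$. This contradicts $\kb(U)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-stable}]
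Let $m=1+pj$ and $\theta\in R_m(U)$ with $C(\theta)\neq 0$. Let $U_0$ be the open subset of the smooth locus of $U$ on which $\theta$ does not vanish. Let $\nu:U'\to U_0$ be a connected component of the \'etale cover of $m$-th roots of $\theta$. It has Galois group $\Sigma\subset\mu_m$, and $\theta=\rho^m$ for a nowhere vanishing top form $\rho$ on $U'$. As $p\nmid m$, the extension $k(U')/K$ is tamely ramified at every divisorial valuation. So a pluricanonical form of $K$ is logarithmic if and only if its pullback is. In particular $\rho\in R_1(U')$. Since $\kb(U)=0$ we have $0\neq C(\rho)\rho^j=C(\theta)\in k\rho^{1+j}$. Hence $C(k\rho)=k\rho$ and $\rho\in M(U')$.

Let $\eta\in R_i(U')$, and let $c$ be the $l$-th elementary symmetric function of the $\Sigma$-conjugates of $\eta/\rho^i$. Then $c$ is regular on $U_0$ and $c\rho^{il}$ is logarithmic. So $c\theta^N\in R_{mN}(U)$ for $N\gg 0$, and $c\in k$. Therefore $\eta\in k\rho^i$ and $\kb(U')=0$.

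Theorem \ref{t-fib} now applies to the quasi-Albanese morphism $\alpha':U'\to G'$. Choosing origins, we write $\alpha\nu=\psi\alpha'$ for a homomorphism $\psi:G'\to G$. Then $Z=\psi(G')$ is a subgroup, and so $Z=G$. Let $G''=G'/(\ker\psi)^0_{\rm red}$. The field $k(G'')$ is the algebraic closure of $k(G)$ in $k(U')$, and $k(U')$ is separable over it.

The group $\Sigma$ acts on $k(G'')$ over $k(G)$, hence by translations of $G''$. So the algebraic closure of $k(G)$ in $K$ is the function field of the semi-abelian variety $G''/\Sigma$, which is finite over $G$. Since $U$ is normal, $\alpha$ lifts to $G''/\Sigma$, and the universal property gives $G''/\Sigma=G$. Thus $k(G)$ is algebraically closed in $K$. Moreover $k(G'')/k(G)$ is Galois, so $k(U')$ and its subfield $K$ are separable over $k(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-iitaka}]
Let $U=X\setminus D$, and let $G$ be the semi-abelian variety containing $Z$. By Theorem \ref{t-main} we have $\kappa=\kappa(X,K_X+D)\geq 0$. For $m$ sufficiently divisible, let $\mu:X'\to X$ be the normalized graph of the map given by $|m(K_X+D)|$, and let $f:X'\to S$ be the Stein factorization of this map. Since $X$ is smooth, there is an effective $\mu$-exceptional Cartier divisor $E$ such that
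$$B=\mu^*(K_X+D)+E\geq K_{X'}+\mu^*D.$$
We have $H^0(X',jB)=R_j(U)$ for all $j$, and $mB-f^*H$ is linearly equivalent to an effective divisor for some ample $H$ on $S$. Sections of $jB$ on the generic fiber of $f$ extend to $X'$ after adding a multiple of $f^*H$, so their ratios lie in $k(S)$. Thus $B$ has Iitaka dimension $0$ on the generic fiber.

Let $Y$ be the normalization of the reduced geometric generic fiber, $\nu:Y\to X'$ the natural map, and $U_Y\subset Y$ the preimage of $U$. By \cite[4.2]{Tanaka18}, the pullback to $Y$ of the canonical divisor of the generic fiber is linearly equivalent to $K_Y$ plus an effective divisor. Hence $R_j(U_Y)$ embeds in $H^0(Y,j\nu^*B)$. Iitaka dimension is unchanged by finite covers of normal varieties and by extension of the ground field, so $\kb(U_Y)\leq 0$. By Theorem \ref{t-main} over $\overline{k(S)}$, the quasi-Albanese morphism of $U_Y$ is birational. This proves the first assertion.

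It also follows that the closure of the image of $U_Y$ in $G_{\overline{k(S)}}$ is a translate of a semi-abelian subvariety $G_0$ of dimension $\dim Z-\kappa$. This subvariety is defined over $k$, since its torsion points are dense and are $k$-points of $G$. The translate is contained in $Z_{\overline{k(S)}}$ and dominates $Z$. So $Z+G_0=Z$, and the inequality follows.
\end{proof}

\end{document}
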